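\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\gt}{\widetilde g}
\newcommand{\pa}{\partial}
\newcommand{\into}{\mathbin{\lrcorner}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{The Ambient Metric without Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

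\section{Introduction}\label{intro}

The sphere $S^n$ is the space of generators of the light cone in
$(n+2)$-dimensional Minkowski space. Its conformal geometry can therefore be
studied through a single metric in two more dimensions. The ambient metric of
Fefferman and Graham \cite{FG1}, \cite{FG2} does the same for an arbitrary
conformal manifold $(M,[g])$ of dimension $n$. The cone is replaced by the ray
bundle $\cG$ of metrics in the conformal class, viewed as the hypersurface
$\rho=0$ in $\cG\times\R$. The Minkowski metric is replaced by a homogeneous
metric $\gt$ whose Ricci tensor vanishes to high order along $\cG$.

The basic theorem of the subject, Theorem 2.3 of \cite{FG2}, says that $\gt$
exists and is unique up to diffeomorphism. Uniqueness holds to infinite order
if $n$ is odd, and to order $n/2$, in a precise sense, if $n$ is even. We give
a short proof of this theorem in full: $n\geq2$ and the signature are
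arbitrary, $M$ need not be compact, and uniqueness is proved among all ambient
metrics. The other results of \cite{FG2} are not discussed.

The proof in \cite{FG2} first puts $\gt$ into a geodesic normal form and
computes its Christoffel symbols. It then finds the effect of a perturbation
on each of six blocks of the Ricci tensor. Three blocks determine the
expansion, and a second induction, on three components of the Bianchi
identity, controls the others. The scheme degenerates at order $\rho^n$, where
a further argument is needed, and $n=2$ is treated separately. The later
accounts and generalizations known to us, such as \cite{MS} and \cite{JKL},
follow the same plan. Hintz \cite[Appendix A]{H1} gives a brief derivation,
for $n\geq3$, of the related expansion of Einstein metrics in $n+1$
dimensions. These correspond only to the straight ambient metrics, those whose
dilation orbits are geodesics.

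Our proof uses no normal form and no table of Christoffel symbols. The first
order comes from the Gauss equation for $M\subset\cG\times\R$. All higher
orders come from one formula. Let $Q$ be the homogeneous defining function of
$\cG$ which plays the role of the Minkowski quadratic form. For a homogeneous
perturbation $h=O(\rho^m)$, $m\geq2$,
\[
\Ric(\gt+h)-\Ric(\gt)=-m(n-2m)\,Q^{-1}h+\tfrac12\cK\cB h+O(\rho^m),
\]
where $\cB$ is the Bianchi operator and $\cK$ the Killing operator. The main
observation is that the condition $h=O^+(\rho^m)$, which appears in the
statement of the theorem, says exactly that $\cB h$ vanishes to the same order
as $h$. Since $\cB\Ric(\gt)=0$, the Ricci tensor satisfies this condition
automatically, and so it can serve as its own correction:
\begin{equation}\label{iteration}
\gt\longmapsto\gt+\frac{Q}{m(n-2m)}\Ric(\gt).
\end{equation}
The error that remains is a multiple of $d\rho$ to leading order, and linear
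algebra removes it. The same formula gives uniqueness. Nothing special happens
at order $\rho^n$, and $n=2$ is covered by the same induction.

Several ingredients come from earlier work. The idea of correcting an
approximate solution by a multiple of its error, as in \eqref{iteration}, is
modeled on Fefferman's treatment of the complex Monge--Amp\`ere equation
\cite{F}. The factor $m(n-2m)$ comes from the commutator of the ambient
Laplacian with $Q^m$, used in \cite{GJMS} for functions and by Gover--Peterson
\cite{GP} and Matsumoto \cite{M} for tensors. These three papers take the
existence of the ambient metric as known. The closest is \cite{M}, which
relates variations of the ambient metric to harmonic 2-tensors modulo the
range of $\cK$. It also notes, as a consequence of the component equations of
\cite{FG2}, that $\Ric(\gt)=O(\rho^{n/2-1})$ implies
$\Ric(\gt)=O^+(\rho^{n/2-1})$. The splitting of the linearized Ricci tensor
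into a Laplacian and a gauge term is classical, and underlies the asymptotic
solutions of Graham--Lee \cite{GL}. Comparing its range and kernel, at leading
order, with the kernel of $\cB$ and the range of $\cK$ is a method used by
Hintz; see for example \cite[\S7]{H2}.

The first-order statement, Proposition~\ref{first}, is obtained in coordinates
in \cite{FG2}. It has an invariant counterpart for tractor connections due to
\v Cap and Gover \cite{CG}, and Mor\'on and Palomo \cite{MP} use the Gauss
equation in that setting. From \cite{FG2} itself we borrow the null
transversal in the proof of Proposition~\ref{diffeo}, and the idea of solving
for the transverse components of the Ricci tensor directly. This is done there
at the exceptional orders, and here at every order. What we believe to be new
is the combination of these ideas, through the above reading of $O^+$, into a
proof of the theorem.

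Section~\ref{setup} states the theorem, reduces it to three propositions, and
proves the one concerning diffeomorphisms. Section~\ref{formal} proves the two
concerning curvature. No result of the papers just cited is assumed.

Manifolds are second countable, and all objects are $C^\infty$. For 1-forms we
write $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. Our curvature conventions
are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(X,Y)=\tr(Z\mapsto R(Z,X)Y)$.

\section{Ambient Metrics}\label{setup}

Let $g$ be a metric of signature $(p,q)$ on a manifold $M$ of dimension
$n\geq2$. The metric bundle of $[g]$ is $\cG=\{t^2g_x:t>0,\ x\in M\}$, which
we identify with $\R_+\times M$. Points of $\cG\times\R$ are written
$(t,x,\rho)$. We regard $\cG$ as the hypersurface $\rho=0$, with inclusion
$\iota$, and $M$ as the submanifold $t=1$, $\rho=0$. Tensors on $M$ are pulled
back to $\cG$ and $\cG\times\R$ without change of notation. Lower case indices
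refer to $M$ and upper case indices to $\cG\times\R$.

The dilations $\delta_s(t,x,\rho)=(st,x,\rho)$ are generated by $T=t\pa_t$.
They depend only on $[g]$, as does the tensor $t^2g$ on $\cG$. A tensor field
$S$ is \emph{homogeneous of degree $w$} if $\delta_s^*S=s^wS$ for all $s>0$.
Such a field is determined by its values along $t=1$, and these can be
prescribed freely. Objects on $\cG\times\R$ need only be defined on a
dilation-invariant open neighborhood of $\cG$, which we shrink as necessary.

We write $S=O(\rho^m)$ if $\rho^{-m}S$ is smooth, and $S=O(\rho^\infty)$ if
this holds for all $m$. Given a symmetric 2-tensor $S=O(\rho^m)$, $m\geq0$,
put $\sigma=\iota^*(\rho^{-m}S)$ and write
\[
\begin{aligned}
S&=O^+(\rho^m)&&\text{if $T\into\sigma=0$ and $g^{ij}\sigma_{ij}=0$,}\\
S&=O^\perp(\rho^m)&&\text{if $\sigma=0$.}
\end{aligned}
\]
The first of these is the condition $O^+_{IJ}(\rho^m)$ of \cite{FG2}. The
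classes are nested:
\begin{equation}\label{chain}
O(\rho^m)\supset O^+(\rho^m)\supset O^\perp(\rho^m)\supset O(\rho^{m+1}).
\end{equation}
Since $T\cG=\ker d\rho$, we have $S=O^\perp(\rho^m)$ if and only if
\begin{equation}\label{perp}
S=\rho^m\,d\rho\odot\xi+O(\rho^{m+1})
\end{equation}
for a 1-form $\xi$. If $S$ is homogeneous, $\xi$ can be taken homogeneous of
the same degree.

\begin{definition}
A \emph{pre-ambient metric} is a metric $\gt$ of signature $(p+1,q+1)$,
homogeneous of degree 2, with $\iota^*\gt=t^2g$. It is an \emph{ambient
metric} if
\[
\Ric(\gt)=
\begin{cases}
O(\rho^\infty)&\text{for $n$ odd or $n=2$,}\\
O^+(\rho^{n/2-1})&\text{for $n\geq4$ even.}
\end{cases}
\]
\end{definition}

\noindent
The Ricci tensor of a pre-ambient metric has degree 0. Adding to $\gt$ a
symmetric 2-tensor of degree 2 which is $O(\rho)$ gives another pre-ambient
metric.

\begin{definition}
An \emph{ambient diffeomorphism} is a diffeomorphism between
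dilation-invariant open neighborhoods of $\cG$ which commutes with the
dilations and fixes each point of $\cG$. Pre-ambient metrics $\gt$, $\gt'$ are
\emph{ambient-equivalent} if, for some ambient diffeomorphism $\phi$,
\[
\phi^*\gt'-\gt=
\begin{cases}
O(\rho^\infty)&\text{for $n$ odd,}\\
O^+(\rho^{n/2})&\text{for $n$ even.}
\end{cases}
\]
\end{definition}

\noindent
An ambient diffeomorphism satisfies $\phi\circ\iota=\iota$ and multiplies
$\rho$ by a nonvanishing function, so it preserves each class in
\eqref{chain}. Hence it pulls back ambient metrics to ambient metrics, and
ambient-equivalence is an equivalence relation.

\begin{theorem}[Fefferman--Graham]\label{main}
Every conformal manifold $(M,[g])$ of dimension $n\geq2$ has an ambient
metric, and any two of its ambient metrics are ambient-equivalent.
\end{theorem}

The proof descends the chain \eqref{chain} with the help of three
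propositions. The first says that $O^\perp$ terms in a metric can be
transformed away. For maps which fix $\cG$, an equation $\phi=\psi+O(\rho^m)$
is understood in local coordinates.

\begin{proposition}\label{diffeo}
Let $\gt$, $\gt'$ be pre-ambient metrics with $\gt'-\gt=O^\perp(\rho^{m-1})$,
$m\geq1$. There is an ambient diffeomorphism $\phi=\Id+O(\rho^m)$ such that
$\phi^*\gt'-\gt=O(\rho^m)$.
\end{proposition}

Set $Q=2\rho t^2$. For a symmetric 2-tensor $P$ on $M$, define pre-ambient
metrics
\[
\gt_0=2\rho\,dt^2+t\,dt\odot d\rho+t^2g,\qquad \gt_P=\gt_0+QP.
\]
They satisfy $T\into\gt_P=\frac12dQ$. Consider the equation
\begin{equation}\label{schouten}
(n-2)P+(\tr_gP)\,g=\Ric(g).
\end{equation}
Its trace determines $\tr_gP$. For $n\geq3$ it therefore has exactly one
solution, the Schouten tensor. For $n=2$, $\Ric(g)$ is a multiple of $g$, so
$P=\frac12\Ric(g)$ is a solution, and any two solutions differ by a trace-free
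tensor.

The next two propositions are proved in Section~\ref{formal}.

\begin{proposition}\label{first}
Let $\gt=\gt_0+O(\rho)$ be a pre-ambient metric. Then $\iota^*\Ric(\gt)=0$ if
and only if $\gt=\gt_P+O^\perp(\rho)$ for a solution $P$ of \eqref{schouten}.
\end{proposition}

\begin{proposition}\label{higher}
Let $\gt=\gt_P+O(\rho^2)$ be a pre-ambient metric, and let $m\geq2$. For
symmetric 2-tensors $h=O(\rho^m)$ of degree 2, set
$E(h)=\Ric(\gt+h)-\Ric(\gt)$.
\begin{enumerate}
\item If $S=O^\perp(\rho^{m-2})$ has degree 0, then $E(h)=S+O(\rho^{m-1})$ for
some such $h$.
\item $E(h)=O(\rho^{m-1})$ if and only if $h=O^+(\rho^m)$. In that case
\begin{equation}\label{scalar}
E(h)=-m(n-2m)\,Q^{-1}h+O^\perp(\rho^{m-1}).
\end{equation}
\item If $\Ric(\gt)=O(\rho^{m-1})$, then $\Ric(\gt)=O^+(\rho^{m-1})$.
\end{enumerate}
\end{proposition}

To pass to the limit we use Borel's lemma in the following form.

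\begin{lemma}\label{borel}
Let $S_1,S_2,\dots$ be homogeneous tensor fields of one type and degree, with
$S_m=S_{m-1}+O(\rho^m)$ for $m\geq2$. There is a field $S$ of the same type
and degree with $S=S_m+O(\rho^{m+1})$ for all $m$. The same holds with ambient
diffeomorphisms in place of tensor fields.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} using
Propositions~\ref{diffeo}--\ref{higher} and Lemma~\ref{borel}]
We begin with existence. Fix a solution $P$ of \eqref{schouten}. Suppose that
for some $m\geq2$ we have a pre-ambient metric with
\[
\gt=\gt_P+O(\rho^2),\qquad \Ric(\gt)=O^\perp(\rho^{m-2}).
\]
For $m=2$ we can take $\gt=\gt_P$, by Proposition~\ref{first}. By
Proposition~\ref{higher}(1), we can add an $O(\rho^m)$ term to $\gt$ so that
$\Ric(\gt)=O(\rho^{m-1})$. Part (3) then gives $\Ric(\gt)=O^+(\rho^{m-1})$. If
$2m=n$, this is an ambient metric and we stop. Otherwise we add
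\[
h=\frac{Q}{m(n-2m)}\Ric(\gt)=O^+(\rho^m).
\]
By \eqref{scalar}, $\Ric(\gt+h)=O^\perp(\rho^{m-1})$, which is the hypothesis
for $m+1$. If $n$ is odd or $n=2$, the process never stops. Step $m$ changes
the metric by $O(\rho^m)$, so Lemma~\ref{borel} gives a pre-ambient metric
which agrees modulo $O(\rho^{m+1})$ with the result of step $m$. Its Ricci
tensor is $O(\rho^{m-1})$ for every $m$, so it is an ambient metric.

For uniqueness, let $\gt=\gt_P+O(\rho^2)$ be the ambient metric just
constructed. It suffices to show that any ambient metric $\gt'$ is equivalent
to $\gt$, and we are free to pull back $\gt'$ by ambient diffeomorphisms.
Since $\iota^*\gt'=\iota^*\gt$, Proposition~\ref{diffeo} with $m=1$ lets us
assume $\gt'=\gt+O(\rho)$. In every dimension $\Ric(\gt')=O(\rho)$, so
Proposition~\ref{first} gives
\[
\gt'-\gt=Q\,(P'-P)+O^\perp(\rho),
\]
where $P'$ also solves \eqref{schouten}. If $n=2$, the right side is
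$O^+(\rho)$ and we are done. If $n\geq3$, it is $O^\perp(\rho)$.

Suppose then that $\gt'-\gt=O^\perp(\rho^{m-1})$, where $m\geq2$, and
$m\leq n/2$ if $n$ is even. After pulling back $\gt'$ by the diffeomorphism
$\phi_m=\Id+O(\rho^m)$ of Proposition~\ref{diffeo}, we have
$h:=\gt'-\gt=O(\rho^m)$. Both Ricci tensors are $O(\rho^{m-1})$, so
$h=O^+(\rho^m)$ by Proposition~\ref{higher}(2). If $2m=n$ we are done.
Otherwise both Ricci tensors are $O(\rho^m)$, and \eqref{scalar} gives
$h=O^\perp(\rho^m)$, which is the hypothesis for $m+1$.

If $n$ is odd, this continues for all $m$. Let $\gt'$ again denote the metric
with which the induction began, and put $\psi_1=\Id$ and
$\psi_m=\psi_{m-1}\circ\phi_m$. Then $\psi_m=\psi_{m-1}+O(\rho^m)$ and
$\psi_m^*\gt'=\gt+O(\rho^m)$. Lemma~\ref{borel} gives an ambient
diffeomorphism $\psi=\psi_m+O(\rho^{m+1})$, and so $\psi^*\gt'=\gt+O(\rho^m)$
for every $m$.
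\end{proof}

It remains in this section to construct the diffeomorphisms. Let $\exp$ be the
exponential map of the product metric $t^{-2}dt^2+g+d\rho^2$, for which the
dilations are isometries. If $X$ is a vector field of degree 0 vanishing on
$\cG$, the map $\exp X:z\mapsto\exp_z(X_z)$ is defined near $\cG$, fixes
$\cG$, and commutes with the dilations. It is an ambient diffeomorphism near
$\cG$ provided its differential is invertible along $\cG$. To see this, recall
the inverse function theorem along a closed submanifold: a smooth map which
fixes the submanifold pointwise, and has invertible differential there, is a
diffeomorphism between neighborhoods of it. Apply this to the map induced on
the quotient $M\times\R$. An equivariant map of principal $\R_+$-bundles which
covers a diffeomorphism is itself one.

\begin{proof}[Proof of Lemma~\ref{borel}]
For tensors, apply the usual Borel lemma in $\rho$ along $t=1$, using a
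partition of unity on $M$, and extend by homogeneity. The map
$(z,v)\mapsto(z,\exp_zv)$ is a diffeomorphism near the zero section. So near
$\cG$ each ambient diffeomorphism has the form $\exp X$, and two of them agree
modulo $O(\rho^m)$ exactly when their vector fields do. Now apply the first
statement to the vector fields. The resulting map agrees with the first
diffeomorphism of the sequence modulo $O(\rho^2)$, so its differential is
invertible along $\cG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diffeo}]
We take $\phi=\exp(\rho^mZ)$ with $Z$ of degree 0. In local coordinates,
\[
\phi=\Id+\rho^mZ+O(\rho^{2m}),\qquad
d\phi=\Id+m\rho^{m-1}d\rho\otimes Z+O(\rho^m).
\]
If $m\geq2$, then $d\phi=\Id$ along $\cG$ and
\[
\phi^*\gt'=\gt'+m\rho^{m-1}d\rho\odot(Z\into\gt')+O(\rho^m).
\]
By \eqref{perp}, we can choose $Z$ to cancel the leading term of $\gt'-\gt$.

Let $m=1$. At a point of $\cG$, the $\gt$-orthogonal complement of $TM$ is a
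nondegenerate plane containing the null vector $T$. It contains exactly one
null vector $V$ with $\gt(V,T)=t^2$. The field $V$ is smooth and of degree 0,
and it is transverse to $\cG$ because $T$ is orthogonal to $T\cG$. Define $V'$
in the same way from $\gt'$, and choose $Z=(V'-V)/d\rho(V)$ along $\cG$. There
$d\phi$ fixes $T\cG$ and sends $V$ to $V'$, so it is a linear isometry from
$\gt$ to $\gt'$.
\end{proof}

\section{Formal Theory}\label{formal}

In this section $\langle\cdot,\cdot\rangle$, $\nabla$, $R$, $\tr$ and
$\Delta=\nabla^I\nabla_I$ refer to the pre-ambient metric $\gt$, and
$T^\flat=T\into\gt$. Since $\cL_T\gt=2\gt$, splitting $\nabla T^\flat$ into
symmetric and skew parts gives
\begin{equation}\label{nablaT}
\langle\nabla_XT,Y\rangle=\langle X,Y\rangle+\tfrac12dT^\flat(X,Y).
\end{equation}
All metrics below agree with $\gt_0$ along $\cG$. Thus, along $\cG$, we have
$T^\flat=t^2d\rho=\frac12dQ$, and $T\cG$ is the orthogonal complement of $T$.
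The metric induced on $M$ is $g$. The normal bundle of $M$ is spanned by the
null vectors $T$ and $N=\pa_\rho$, with $\langle T,N\rangle=1$.

\begin{proof}[Proof of Proposition~\ref{first}]
Write $\gt=\gt_0+QA$, where $A$ has degree 0, and let
$\omega=\iota^*(T\into A)$. From $T^\flat=\frac12dQ+Q\,T\into A$ we obtain
\begin{equation}\label{dT}
dT^\flat=2T^\flat\wedge(T\into A)\quad\text{along }\cG.
\end{equation}
For $X$ tangent to $\cG$, \eqref{nablaT} becomes $\nabla_XT=X-\omega(X)T$.
Differentiating along $Z$ tangent to $\cG$ and antisymmetrizing gives
\[
R(Z,X)T=\omega(Z)X-\omega(X)Z-d\omega(Z,X)T.
\]
The endomorphism $Z\mapsto R(Z,X)T$ of the full tangent space takes values
orthogonal to $T$, that is, in $T\cG$. Its trace can therefore be computed on
$T\cG$, which has dimension $n+1$. Since $\cL_T\omega=0$, we have
$T\into d\omega=-d(\omega(T))$, and so
\[
\Ric(\gt)(X,T)=X(\omega(T))-n\,\omega(X),\qquad X\in T\cG.
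\]
For $X=T$ the right side is $-n\,\omega(T)$. Hence it vanishes for all $X$ if
and only if $\omega=0$. As $A$ has degree 0, this means that $\iota^*A$ is the
pullback of a tensor $P$ on $M$, or equivalently that
$\gt=\gt_P+O^\perp(\rho)$. Assume this from now on. We must show that
$\Ric(\gt)$ vanishes on $TM$ exactly when \eqref{schouten} holds. By
homogeneity it is enough to work at $t=1$.

Along $\cG$, the form $T\into A$ is now a multiple of $T^\flat$, so
$\nabla T=\Id$ there by \eqref{nablaT} and \eqref{dT}. Thus
$\nabla_TY=\nabla_YT=Y$ along $\cG$ for every vector field $Y$ of degree 0.
If $X$ also has degree 0, then so does $\nabla_XY$, because the dilations
preserve $\nabla$. For such $X$ tangent to $\cG$ it follows that
\[
R(T,X)Y=\nabla_T\nabla_XY-\nabla_X\nabla_TY=0\quad\text{along }\cG.
\]
For $X,Y\in TM$, the normal directions contribute
$\langle R(T,X)Y+R(T,Y)X,N\rangle$ to the trace defining $\Ric(\gt)(X,Y)$, and
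this is zero. So that trace may be taken over $TM$ alone.

The second fundamental form of $M$ satisfies
$\langle\II,\nu\rangle=-\frac12(\cL_\nu\gt)|_{TM}$ for any vector field $\nu$
normal to $M$. Taking $\nu=T$ and $\nu=N$ gives $\II_{ij}=-P_{ij}T-g_{ij}N$.
The contracted Gauss equation now reads
\[
\begin{split}
\Ric(g)_{ij}-\Ric(\gt)_{ij}
&=g^{kl}\bigl(\langle\II_{ij},\II_{kl}\rangle
-\langle\II_{il},\II_{kj}\rangle\bigr)\\
&=(n-2)P_{ij}+(\tr_gP)\,g_{ij},
\end{split}
\]
which proves the proposition.
\end{proof}

We turn to Proposition~\ref{higher}, and assume from now on that
$\gt=\gt_P+O(\rho^2)$. Then $T\into\gt_P=\frac12dQ$ and \eqref{nablaT} give
\begin{equation}\label{almost}
dQ=2T^\flat+O(\rho^2),\qquad \nabla T=\Id+O(\rho).
\end{equation}
The Bianchi and Killing operators act on symmetric 2-tensors and on 1-forms by
\[
(\cB A)_I=\nabla^JA_{IJ}-\tfrac12\nabla_I\tr A,\qquad
(\cK\xi)_{IJ}=\nabla_I\xi_J+\nabla_J\xi_I.
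\]
Put $bA=T\into A-\frac12(\tr A)\,T^\flat$. For $k\geq1$ the Leibniz rule gives
\begin{equation}\label{symbols}
\begin{aligned}
\cB(Q^kA)&=2kQ^{k-1}\,bA+O(\rho^k),\\
\cK(Q^k\xi)&=2kQ^{k-1}\,T^\flat\odot\xi+O(\rho^k).
\end{aligned}
\end{equation}

\begin{lemma}\label{algebra}
If $A$ is a homogeneous symmetric 2-tensor, then $Q^kA=O^+(\rho^k)$ if and
only if $bA=O(\rho)$. Every homogeneous 1-form equals $bA+O(\rho)$ for some
$A$ of the same degree.
\end{lemma}

\begin{proof}
Since $b$ preserves degree, it suffices to work along $M$. There
$\tr A=2A(T,N)+g^{ij}A_{ij}$, so
\[
(bA)(X)=A(T,X)\quad\text{for }X\in T\cG,\qquad
(bA)(N)=-\tfrac12g^{ij}A_{ij}.
\]
The vanishing of the right sides is the definition of $O^+$, and they can be
prescribed arbitrarily.
\end{proof}

\begin{lemma}\label{linear}
Let $m\geq2$, and let $h=Q^mA$ be a symmetric 2-tensor of degree 2. Then
\begin{equation}\label{key}
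E(h)=-m(n-2m)\,Q^{m-1}A+\tfrac12\cK\cB h+O(\rho^m).
\end{equation}
\end{lemma}

\begin{proof}
The Levi-Civita connections of $\gt+h$ and $\gt$ differ by the tensor
\[
C^L_{IJ}=\tfrac12\bigl(\nabla_Ih_J{}^L+\nabla_Jh_I{}^L-\nabla^Lh_{IJ}\bigr)
+O(\rho^{2m-1}).
\]
Their Ricci tensors differ by $\nabla_LC^L_{IJ}-\nabla_IC^L_{LJ}$ plus terms
quadratic in $C$. The quadratic terms and the derivative of the error in $C$
are $O(\rho^{2m-2})$, hence $O(\rho^m)$. Commuting two covariant derivatives
of $h$ also produces only $O(\rho^m)$ terms. Therefore
\[
2E(h)=-\Delta h+\cK\cB h+O(\rho^m).
\]
From \eqref{almost} and $TQ=2Q$ we get
\[
d(Q^m)=2mQ^{m-1}T^\flat+O(\rho^{m+1}),\qquad
\Delta(Q^m)=2m(n+2m)Q^{m-1}+O(\rho^m).
\]
Since $A$ has degree $2-2m$, \eqref{almost} also gives
\[
\nabla_TA=\cL_TA-2A+O(\rho)=-2mA+O(\rho).
\]
Hence
\[
\begin{split}
\Delta h&=\Delta(Q^m)\,A+4mQ^{m-1}\nabla_TA+O(\rho^m)\\
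&=2m(n-2m)\,Q^{m-1}A+O(\rho^m),
\end{split}
\]
and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{higher}]
Write $h=Q^mA$. Substituting both lines of \eqref{symbols} into \eqref{key}
gives
\begin{equation}\label{leading}
E(h)=2m(m-1)\,Q^{m-2}\,T^\flat\odot bA+O(\rho^{m-1}).
\end{equation}

For (1), use \eqref{perp} to write $S=Q^{m-2}T^\flat\odot\xi+O(\rho^{m-1})$
with $\xi$ of degree $2-2m$. By Lemma~\ref{algebra} there is $A$ of this
degree with $2m(m-1)\,bA=\xi+O(\rho)$. Then $h=Q^mA$ has the required
property.

For (2), note that $T^\flat\neq0$, and that the symmetric product of two
nonzero covectors is nonzero. So \eqref{leading} shows that
$E(h)=O(\rho^{m-1})$ if and only if $bA=O(\rho)$. By Lemma~\ref{algebra} this
means $h=O^+(\rho^m)$. In that case the first line of \eqref{symbols} gives
$\cB h=O(\rho^m)$, and the second gives $\cK\cB h=O^\perp(\rho^{m-1})$. Thus
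\eqref{key} reduces to \eqref{scalar}.

For (3), write $\Ric(\gt)=Q^{m-1}A$. The contracted Bianchi identity says that
$\cB\Ric(\gt)=0$. Since $m-1\geq1$, \eqref{symbols} gives $bA=O(\rho)$, and
Lemma~\ref{algebra} gives $\Ric(\gt)=O^+(\rho^{m-1})$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Let $n\geq4$ be even, and let $\gt$ be the ambient metric constructed above.
By \eqref{scalar} with $m=n/2$, adding any $h=O^+(\rho^{n/2})$ of degree 2
changes $\Ric(\gt)$ only by $O^\perp(\rho^{n/2-1})$. So $\gt+h$ is again an
ambient metric, and the trace-free tensor $\iota^*(Q^{1-n/2}\Ric(\gt))$ is
unchanged. Up to a constant factor, its restriction to $M$ is the obstruction
tensor of \cite{FG1}, \cite{FG2}.
\end{remark}

\end{document}
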